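# Driven $k$-mers: Exact decay of the density autocorrelation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady-state density autocorrelation of hard $k$-mers with biased hopping on a line (the $k$-ASEP) is studied. For totally asymmetric hopping, we obtain it exactly at all times and find its long-time form for every $k\ge2$ and every density. At the density of maximal current it decays as $t^{-2/3}$, with an amplitude that we compute. At any other density it consists of finitely many damped modes, fixed by the roots of a polynomial of degree $k$, and a positive term proportional to $t^{-2}e^{-\kappa t}$. All rates and amplitudes are explicit. The competition between the two parts produces a transition from monotonic to oscillatory decay. For partially asymmetric hopping, we prove that the same modes govern the decay at high density and for long $k$-mers.

## I. Introduction

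The asymmetric simple exclusion process (ASEP) of particles covering $k$ consecutive sites, or $k$-ASEP, is the simplest driven lattice gas whose particles have a size. It originated as a model of ribosomes moving along messenger RNA [1].

Earlier work has dealt with its Bethe-ansatz solution [2,3], its steady state and phase diagram [4], and its hydrodynamics [5]. Time correlations were studied for dimers by Barma, Grynberg and Stinchcombe [6], and for general $k$ by Gupta, Barma, Basu and Mohanty [7]. These authors mapped the model to the ASEP and neglected fluctuations in the motion of the image of a fixed site. They argued that the autocorrelation $\mathcal C_k(t)$ decays as $t^{-2/3}$ at the density $\rho_c=\sqrt k/(1+\sqrt k)$, and as $t^{-2/3}e^{-\kappa t}$ otherwise. Their simulations also showed oscillations at short times. We know of no later exact result on this decay for $k\ge2$.

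For $k=1$, the limiting current distribution and the Kardar-Parisi-Zhang scaling function $f_{\rm KPZ}$ are known [8–11], as is the convergence of the spatially averaged two-point function [12–14]. These results do not determine $\mathcal C_k(t)$, because a fixed site of the $k$-ASEP corresponds to a random site of the ASEP.

Here, we treat this randomness exactly. For totally asymmetric hopping at unit rate, we prove that as $t\to\infty$,

$$
\mathcal C_k(t)=\sum_j A_je^{-\lambda_jt}+[B+o(1)]\,t^{-2}e^{-\kappa t},\qquad \rho\ne\rho_c, \tag{1}
$$

$$
\mathcal C_k(t)=\Big[\tfrac12 f_{\rm KPZ}(0)+o(1)\Big][\rho_c(1-\rho_c)]^{2/3}\,t^{-2/3},\qquad \rho=\rho_c. \tag{2}
$$

The sum has at most $k-1$ terms, with complex rates and amplitudes given by Eq. (17). The positive constants $\kappa$ and $B$ are given by Eqs. (18) and (20). Thus the power law at $\rho_c$ is confirmed, while the form proposed for other densities is not correct. In particular, the oscillations need not be transient. For $k\ge3$ at high density, and at any fixed density for large $k$, the autocorrelation changes sign infinitely often. The change from monotonic to oscillatory decay is a temporal counterpart of the Fisher-Widom crossover in static fluids [15].

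For partial asymmetry, we prove that the same modes dominate in these two regimes. The second term of Eq. (1), and Eq. (2), are derived for total asymmetry only.

In Sec. II, we define the model and map it to the ASEP. Section III gives the autocorrelation at all times, and Sec. IV its long-time behavior. Partial asymmetry is the subject of Sec. V. Two sets of estimates are placed in the appendices. Throughout, $C$ and $c$ are positive constants independent of $t$.

## II. The $k$-ASEP

### A. Definition and steady state

Each $k$-mer moves one site to the right at rate $p$, or to the left at rate $q<p$, if the site it enters is vacant. We write $\gamma=p-q$ and work on the infinite line, with a fraction $0<\rho<1$ of the sites occupied.

The steady state is the thermodynamic limit of the uniform measure on a ring [4,7]. It is a sequence of independent objects, each a $k$-mer with probability $\alpha$ and a vacancy otherwise, where

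$$
\alpha=\frac{\rho}{\rho+k(1-\rho)},\qquad 1-\rho=\frac{1-\alpha}{1+(k-1)\alpha}. \tag{3}
$$

The density $\rho_c$ corresponds to $\alpha=x_c\equiv1/(1+\sqrt k)$. With $n_0$ the occupation of site 0, the autocorrelation is $\mathcal C_k(t)=\langle n_0(0)n_0(t)\rangle-\rho^2$. It equals the corresponding covariance for vacancies.

### B. Mapping to the ASEP

Shrinking each $k$-mer to one site gives the ASEP at density $\alpha$. Suppose that site 0 is vacant at time 0. Label this vacancy 0, and number the others from left to right. If vacancy $m$ is at ASEP site $m-n$, then it is at site $m-kn$ of the $k$-ASEP. This holds initially and is preserved by every move.

Let $P_{m,n}(t)$ be the conditional probability of that event at time $t$. Then

$$
\mathcal C_k(t)=(1-\rho)\sum_{\ell\in\mathbb Z}P_{k\ell,\ell}(t)-(1-\rho)^2. \tag{4}
$$

If a vacancy with label at least $kL$ is at the origin, vacancy $kL$ is at or to the left of it. Hence

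$$
\sum_{\ell\ge L}P_{k\ell,\ell}\le\sum_{n\ge L}P_{kL,n}. \tag{5}
$$

## III. The autocorrelation at all times

In this section and the next, $p=1$ and $q=0$. Only $\ell\ge0$ then contributes to Eq. (4).

### A. Relation to last-passage percolation

Site 0 falls vacant at the mean rate $J_e=\alpha(1-\rho)$. Consider the process as seen from one such event, placed at time 0. Give the label 0 to the vacancy and the $k$-mer that have just exchanged places, and number the $k$-mers from right to left.

Let $G(m,n)$ be the time at which vacancy $m$ and $k$-mer $n$ exchange places. Vacancy $m$ occupies site $m-kn$ between the times $G(m,n)$ and $G(m,n+1)$. For $m,n\ge1$,

$$
G(m,n)=\max[G(m-1,n),G(m,n-1)]+\tau_{m,n}, \tag{6}
$$

where the $\tau_{m,n}$ are exponential waiting times of rate 1. By Burke's theorem [16], the increments of $G$ along the $m$ and $n$ axes are exponential with rates $1-\alpha$ and $\alpha$, and all these variables are independent. Moreover, $G(m,n)-G(0,1)$ has the same law as $G(m,n-1)$ for $n\ge1$.

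The Palm inversion formula expresses the steady-state average as

$$
(1-\rho)P_{m,n}=J_e\Big\langle\int_0^{G(0,1)}ds\;\mathbf 1\big[G(m,n)\le s+t<G(m,n+1)\big]\Big\rangle .
$$

Now $\int_0^g ds\,\mathbf 1[G\le s+t]=(t+g-G)_+-(t-G)_+$. We therefore get

$$
P_{m,n}=\alpha\,[\Psi_{m,n-1}-2\Psi_{m,n}+\Psi_{m,n+1}],\qquad \Psi_{m,n}=\big\langle[t-G(m,n)]_+\big\rangle. \tag{7}
$$

This holds for $m\ge0$, $n\ge1$, and also for $m=n=0$ with $\Psi_{0,-1}=t+1/\alpha$. The right side of Eq. (5) telescopes and is at most $\alpha\Psi_{kL,L-1}$.

### B. Contour integral representation

We compute $\Psi$ by rearranging the determinantal solution used in Refs. [8,10,11]. Take independent exponential weights of rates $\pi_i-\sigma_j$ on the array $0\le i\le m$, $0\le j\le n$, and let $\tilde G$ be the corner-to-corner last-passage time. For a square array, it is known [17,18] that

$$
\Pr(\tilde G\le t)=\det\Big[\frac{1-e^{-(\pi_i-\sigma_j)t}}{\pi_i-\sigma_j}\Big]\Big/\det\Big[\frac1{\pi_i-\sigma_j}\Big].
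$$

Expanding the numerator in minors, each of which is a Cauchy determinant, gives

$$
\Pr(\tilde G\le t)=e^{-t\sum_i\pi_i}\prod_{i,j}(\pi_i-\sigma_j)\sum_{\mathcal S}\frac{e^{t\sum_{x\in\mathcal S}x}}{\prod_{x\in\mathcal S,\,x'\notin\mathcal S}(x-x')}. \tag{8}
$$

Here $\mathcal S$ runs over the subsets of $\{\pi_i\}\cup\{\sigma_j\}$ with $m+1$ elements. Sending surplus $\pi_i$ to $\infty$, or surplus $\sigma_j$ to $-\infty$, extends Eq. (8) to rectangular arrays.

Each $\mathcal S$ arises from $\{\pi_1,\dots,\pi_m\}$ by removing $N$ elements $z_1,\dots,z_N$ and adding $N+1$ elements $w_0,\dots,w_N$ from the remaining parameters. The sum over these choices is a sum of residues.

Now let $\pi_i\to1$ and $\sigma_j\to0$ for $i,j\ge1$, and let $\pi_0\downarrow\sigma_0=\alpha$. Since $\tilde G$ differs from $G$ by an independent corner weight of rate $\pi_0-\sigma_0$, the ratio $\Pr(\tilde G\le t)/(\pi_0-\sigma_0)$ tends to $\Psi_{m,n}$. We obtain $\Psi_{m,n}=\sum_{N\ge0}\Psi^{(N)}_{m,n}$, with

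$$
\Psi^{(N)}_{m,n}=\frac1{N!\,(N+1)!}\oint\prod_{i=1}^N\frac{dz_i}{2\pi\mathrm i}\oint\prod_{j=0}^N\frac{dw_j}{2\pi\mathrm i}\,\Big(\det_{0\le i,j\le N}\frac1{z_i-w_j}\Big)^2\prod_{i=0}^N\frac{\phi(z_i)}{\phi(w_i)}, \tag{9}
$$

$$
\phi(x)=e^{-tx}x^n(1-x)^{-m},\qquad z_0\equiv\alpha .
$$

The $w$ contour encloses $0$ and $\alpha$, and the $z$ contour encloses $1$. Both are counterclockwise, and each lies outside the other. The series terminates at $N\le m$, and also reproduces $\Psi_{0,-1}$.

Equations (4), (7) and (9) give $\mathcal C_k(t)$ at all times. The second difference in Eq. (7) multiplies the integrand by $Y-2+Y^{-1}$, where $Y=\prod_{i=0}^N z_i/w_i$. We denote the resulting terms of $P_{m,n}$ by $P^{(N)}_{m,n}$.

### C. Bounds on the terms

Take absolute values in Eq. (9). By Andréief's identity, the $w$ integrals then give a Gram determinant, which is at most the product of its diagonal entries. Thus $|\Psi^{(N)}|\le H_0H^N/N!$, where

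$$
H_0=\oint\frac{|dw|}{2\pi}\frac{|\phi(\alpha)/\phi(w)|}{|w-\alpha|^2},\qquad H=\oint\!\!\oint\frac{|dz||dw|}{(2\pi)^2}\frac{|\phi(z)/\phi(w)|}{|z-w|^2}. \tag{10}
$$

Along the circles $|w|=r$ and $|1-z|=1-r'$, we have

$$
\frac{d\ln|1/\phi(w)|}{d\,\mathrm{Re}\,w}\ge t-\frac m{(1-r)^2},\qquad \frac{d\ln|\phi(z)|}{d\,\mathrm{Re}\,z}\le-t+\frac n{r'^2}. \tag{11}
$$

Let $(m,n)=(k\ell,\ell)$ and $\ell=\nu t$. Then $\phi=e^{tf_\nu}$, where

$$
f_\nu(x)=\nu h(x)-x,\qquad h=\ln R,\qquad R(x)=\frac{x}{(1-x)^k}.
$$

The function $h'$ is convex on $(0,1)$. Its minimum is at $x_c$ and equals $1/\nu_c$, where $\nu_c=x_c^2$.

If $\nu\le\nu_c$ and $r<x_c<r'$, Eq. (11) shows that $|1/\phi(w)|$ and $|\phi(z)|$ have nondegenerate maxima at $w=r$ and $z=r'$. For $\alpha<r$, it follows that

$$
H_0\le Ce^{t[f_\nu(\alpha)-f_\nu(r)]},\qquad H\le Ce^{t[f_\nu(r')-f_\nu(r)]}. \tag{12}
$$

Changing $m$ or $n$ by a bounded amount changes only $C$.

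These contours require $\rho<\rho_c$. For $\rho>\rho_c$ we transpose the array, since $\Psi_{m,n}$ at density $\alpha$ equals $\Psi_{n,m}$ at density $1-\alpha$. This replaces $\alpha$, $x_c$ and $h(x)$ by $1-\alpha$, $1-x_c$ and $-h(1-x)$. It replaces $Y$ by $\prod_i(1-w_i)/(1-z_i)$, and leaves $\nu_c$ and all the estimates unchanged. We write the arguments below for $\rho<\rho_c$, and transform the results for $\rho>\rho_c$ back by $x\to1-x$.

## IV. Long-time decay

### A. Damped modes

For $N=0$, the factor $Y-2+Y^{-1}$ cancels the double pole at $\alpha$. We find

$$
P^{(0)}_{k\ell,\ell}=\oint_0\frac{dw}{2\pi\mathrm i\,w}\,e^{t(w-\alpha)}\Big[\frac{R(\alpha)}{R(w)}\Big]^\ell,\qquad\rho<\rho_c, \tag{13}
$$

$$
P^{(0)}_{k\ell,\ell}=-\oint_1\frac{dz}{2\pi\mathrm i\,z}\,e^{-t(z-\alpha)}\Big[\frac{R(z)}{R(\alpha)}\Big]^\ell,\qquad\rho>\rho_c. \tag{14}
$$

The sum over $\ell$ is geometric, and has poles at the $k$ roots $\zeta_0=\alpha,\zeta_1,\dots,\zeta_{k-1}$ of

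$$
(1-\alpha)^k\,\zeta=\alpha\,(1-\zeta)^k. \tag{15}
$$

The roots are simple, because $R$ is negative at its only critical point, $-1/(k-1)$.

Take $L=\lfloor\nu t\rfloor$ with $\nu\le\nu_c$, and a circle of radius $r\in(\alpha,x_c)$ that meets no root. In the geometric sum, the term coming from $\ell=0$ is evaluated by residues, and the term coming from $\ell=L$ is bounded by Eq. (11). This gives

$$
(1-\rho)\sum_{\ell=0}^{L-1}P^{(0)}_{k\ell,\ell}=(1-\rho)^2+\sum_{j\ne0,\;|\zeta_j|<r}A_je^{-\lambda_jt}+O\big(e^{t[f_\nu(\alpha)-f_\nu(r)]}\big), \tag{16}
$$

where

$$
A_j=\frac{(1-\rho)(1-\zeta_j)}{1+(k-1)\zeta_j},\qquad \lambda_j=\begin{cases}\alpha-\zeta_j,&\rho<\rho_c,\\ \zeta_j-\alpha,&\rho>\rho_c.\end{cases} \tag{17}
$$

The constant $(1-\rho)^2$ comes from $\zeta_0$ and cancels in Eq. (4).

Let $\mathbb D$ be the disc $|\zeta|<x_c$ for $\rho<\rho_c$, and the disc $|1-\zeta|<1-x_c$ for $\rho>\rho_c$. The sum in Eq. (1) will run over the roots in $\mathbb D$ other than $\alpha$.

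### B. The monotonic term

For $0<\nu<\nu_c$, the function $f_\nu$ has a local maximum at $u_\nu<x_c$ and a local minimum at $v_\nu>x_c$. These points solve $h'=1/\nu$, so that $u_\nu v_\nu=\nu$ and $(1-u_\nu)(1-v_\nu)=k\nu$.

The exponent governing the $N=1$ term is

$$
E(\nu)=f_\nu(\alpha)+f_\nu(v_\nu)-2f_\nu(u_\nu),\qquad E'(\nu)=h(\alpha)+h(v_\nu)-2h(u_\nu).
$$

As $\nu$ grows, $u_\nu$ increases and $v_\nu$ decreases, so $E'$ is strictly decreasing. It is positive when $u_\nu=\alpha$, and negative at $\nu_c$. Hence $E$ has a unique maximum, $E(\nu_*)=-\kappa$. The corresponding points $u,v$ satisfy

$$
(1-u)(1-v)=kuv,\qquad R(\alpha)R(v)=R(u)^2,\qquad \kappa=|\alpha+v-2u|. \tag{18}
$$

On either side of $\rho_c$, this is the unique solution with $u$ between $\alpha$ and $x_c$. We have $\kappa>0$, because $f_{\nu_*}(u)$ exceeds both $f_{\nu_*}(\alpha)$ and $f_{\nu_*}(v)$.

Choose $\nu_0<\nu_*$ with $u_{\nu_0}>\alpha$. Next, note that $f_\nu(\alpha)-f_\nu(u_\nu)$ tends to $E(\nu_c)<-\kappa$ as $\nu\to\nu_c$. We may therefore choose $\nu_1\in(\nu_*,\nu_c)$ so that

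$$
f_{\nu_1}(\alpha)-f_{\nu_1}(u_{\nu_1})<-\kappa,
$$

and so that the circle of radius $u_{\nu_1}$ encloses all roots in $\mathbb D$. Put $L=\lfloor\nu_1t\rfloor$ and $r=u_{\nu_1}$ in Eq. (16). Its error is then exponentially smaller than $e^{-\kappa t}$. Three further contributions to Eq. (4) are equally negligible.

(i) *The terms with $\ell\ge L$.* Their sum is at most $\alpha\Psi_{kL,L-1}$. With $r=u_{\nu_1}$ and $r'=v_{\nu_1}$, Eq. (12) gives $H\le C$. The sum is thus bounded by $Ce^{t[f_{\nu_1}(\alpha)-f_{\nu_1}(u_{\nu_1})]}$.

(ii) *The terms with $N\ge1$ and $\nu<\nu_0$.* Use $r=u_{\nu_0}$ and $r'=v_{\nu_0}$. The exponents of $H$ and of $H_0H$ in Eq. (12) are then increasing linear functions of $\nu$. Hence $H\le C$, and these terms add up to at most $Cte^{tE(\nu_0)}$.

(iii) *The terms with $N\ge2$ and $\nu_0\le\nu\le\nu_1$.* With $r=u_\nu$ and $r'=v_\nu$, we have $H\le Ce^{-ct}$ uniformly. These terms add up to at most $Cte^{-(\kappa+c)t}$.

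There remains $N=1$ with $\nu_0\le\nu\le\nu_1$. The saddle point is at $w_0=w_1=u_\nu$ and $z_1=v_\nu$, where the integrand has the vanishing factor $(w_0-w_1)^2$. Laplace's method gives, uniformly in $\nu$ and with the subscripts omitted,

$$
P^{(1)}_{k\ell,\ell}=\frac{\alpha\,e^{tE(\nu)}}{(2\pi)^{3/2}\ell^{5/2}\,h''(u)^2\,|h''(v)|^{1/2}}\left[\frac{(v-\alpha)^2(\alpha v-u^2)^2}{\alpha vu^2(u-\alpha)^4(v-u)^4}+o(1)\right]. \tag{19}
$$

The sum over $\ell$ is Gaussian about $\nu_*t$, and supplies a factor $(2\pi t/|E''|)^{1/2}$. Here

$$
|E''|=\frac1{\nu^3}\Big[\frac1{|h''(v)|}+\frac2{|h''(u)|}\Big],\qquad |h''(x)|=\frac{|v-u|}{\nu x(1-x)}\quad\text{at }x=u,v.
$$

We arrive at Eq. (1), with

$$
B=\frac{1-\rho}{2\pi}\,\frac{u(1-u)^2(v-\alpha)^2(\alpha v-u^2)^2}{(u-\alpha)^4(v-u)^6}\left[1+\frac{2u(1-u)}{v(1-v)}\right]^{-1/2}. \tag{20}
$$

The amplitude is strictly positive. Indeed, if $\alpha v=u^2$, then Eq. (18) would give $(1-\alpha)(1-v)=(1-u)^2$, and hence $\kappa=0$.

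### C. Transition to oscillatory decay

We first identify the slowest mode. A root with $|1-\zeta|=d$ has $|\zeta|=R(\alpha)d^k$, and so

$$
2\,\mathrm{Re}\,\zeta=1+R(\alpha)^2d^{2k}-d^2 .
$$

This function of $d$ has a single minimum, where $\sqrt k|\zeta|=d$. Roots in $\mathbb D$ lie on its decreasing branch for $\rho<\rho_c$, and on its increasing branch for $\rho>\rho_c$.

The inequalities $1-d\le|\zeta|\le1+d$ show that $\alpha$ has the smallest $d$. They also show that the only other real root, which exists for even $k$, has the largest. Thus $\mathrm{Re}\,\lambda_j$ is positive and increases with $d$, and two modes have equal damping only if they are complex conjugates.

Let $\zeta_1$ be a root nearest to 1 among those other than $\alpha$. It is nonreal for $k\ge3$. If $\zeta_1\in\mathbb D$ and $\mathrm{Re}\,\lambda_1\le\kappa$, then for $k\ge3$,

$$
\mathcal C_k(t)=2|A_1|\,e^{-t\,\mathrm{Re}\,\lambda_1}\big[\cos(t\,\mathrm{Im}\,\lambda_1-\arg A_1)+o(1)\big]. \tag{21}
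$$

If either condition fails, $\mathcal C_k(t)\sim Bt^{-2}e^{-\kappa t}$. Both cases occur.

*Low and nearly critical densities.* As $\rho\to0$ at fixed $k$, the roots other than $\alpha$ go to infinity. At $\rho_c$, Eq. (15) reads $|\zeta|/x_c=[|1-\zeta|/(1-x_c)]^k$ in modulus, so neither closed disc contains a root other than $\alpha$. By continuity, there are no modes near either density, and the leading decay is monotonic.

*High density.* As $\rho\to1$, Eq. (18) gives $u\to1$, $v\to0$ and $\kappa\to1$. All roots lie in $\mathbb D$, with $\lambda_j\simeq(1-\alpha)(1-e^{2\pi\mathrm ij/k})$. The modes therefore dominate. Physically, vacancies hop $k$ sites at a time, so only every $k$th vacancy that passes the origin can stop there.

*Dimers.* For $k=2$, we have $\zeta_1=1/\alpha$. The mode dominates when $2u-v\ge1/\alpha$. Since $2u-v$ increases with $\alpha$, there is a single threshold, which Eq. (18) places at $\rho\approx0.949$. Above it the autocorrelation is eventually negative:

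$$
\mathcal C_2(t)\sim-(1-\rho)^2e^{-(1/\alpha-\alpha)t}.
$$

*Long $k$-mers.* Let $k\to\infty$ at fixed $\rho$, and put $\varphi=\rho/(1-\rho)$. Then $k\alpha\to\varphi$, and Eq. (15) yields

$$
k\lambda_j\to\varphi-\omega_j,\qquad A_j\to\frac{1-\rho}{1+\omega_j},\qquad \omega_je^{\omega_j}=\varphi e^\varphi. \tag{22}
$$

On the other hand, $k\kappa\to\infty$. If $ku$ stays bounded, this follows from Eq. (18), since $v$ stays away from zero. If $ku\to\infty$, we use

$$
\kappa\ge f_{\nu_*}(u)-f_{\nu_*}(\alpha)=\int_\alpha^u dx\,\Big[\frac{h'(x)}{h'(u)}-1\Big].
$$

With $x=\omega/k$, the nonnegative integrand tends to $1/\omega$. Fatou's lemma then gives $\liminf k\kappa\ge\int_\varphi^\infty d\omega/\omega=\infty$.

Hence Eq. (21) holds at every density once $k$ is large enough. The period and the damping time are both proportional to $k$, in accord with the scaling in $t/k$ observed in Ref. [7].

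### D. The compensating density

At $\rho=\rho_c$, we have $\alpha=x_c=1-\rho$, and all terms of Eq. (9) contribute. Put $\Lambda=[t/(\alpha(1-\alpha))]^{1/3}$, and introduce the coordinates

$$
s=\frac1\Lambda\Big[t-\frac m{1-\alpha}-\frac n\alpha\Big],\qquad y=\frac1{2\Lambda^2}\Big[\frac m{(1-\alpha)^2}-\frac n{\alpha^2}\Big]. \tag{23}
$$

The points $(k\ell,\ell)$ lie on $y=0$.

As $t\to\infty$ at fixed $s$ and $y$, the probability $\Pr[G(m,n)\le t]$ tends to the Baik-Rains distribution function $F_y(s)$ [10,11]. Its variance $g(y)$ is smooth and defines $f_{\rm KPZ}=g''/4$, with $f_{\rm KPZ}(0)\approx0.54$ [9].

Let $S_1=(\ln t)^{1/2}$. In Appendix A, we show that near each point $(s,0)$ with $s\ge-S_1$, the ratio $\Psi/\Lambda$ is the restriction to the lattice of an analytic function $\Phi_t$. It has the following properties.

(a) For bounded $s$, $\Phi_t$ converges with all derivatives to $\Phi(s,y)=\int_{-\infty}^sF_y(s')\,ds'$.

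(b) For $s\ge0$, $\Phi_t-s$ and its derivatives are $O(e^{-s/2})$. For $s<0$, the derivatives of $\Phi_t$ are $O(e^{-c|s|^3}+t^{-c})$.

(c) At $s\simeq-S_1$, $\Psi$ is smaller than any power of $t$.

To extract the constant $(1-\rho)^2$ from Eq. (4), let $T$ and $U$ shift $(m,n)$ by $(0,1)$ and $(k,1)$. With $\mathcal D=(T-1)-\alpha(U-1)$, we have the identity

$$
T-2+T^{-1}=T^{-1}\mathcal D^2+\alpha(U-1)\,T^{-1}\big[2(T-1)-\alpha(U-1)\big]. \tag{24}
$$

Apply it to $\Psi$, and sum from $\ell=1$ to the value of $\ell$ at which $s\simeq-S_1$. The omitted terms are negligible, by $P_{0,0}=e^{-\alpha t}$, Eq. (5) and (c).

The second part of Eq. (24) telescopes, and its upper end is negligible by (c). At the lower end, (b) lets us replace $\Psi$ by $\Lambda s$. On this function, $T-1$ and $U-1$ give $-1/\alpha$ and $-1/\alpha^2$. The boundary term is thus 1, and it contributes $\alpha(1-\rho)=(1-\rho)^2$ to Eq. (4), cancelling the constant.

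In the first part, $T$ shifts $(s,y)$ by $-(1/(\alpha\Lambda),\,1/(2\alpha^2\Lambda^2))$, while $U$ shifts $s$ by $-1/(\alpha^2\Lambda)$. Taylor expansion gives

$$
\mathcal D=-\frac{\partial_y+\sqrt k\,\partial_s^2}{2\alpha^2\Lambda^2}+O(\Lambda^{-3}).
$$

By (a) and (b), the sum over $\ell$ converges to an integral:

$$
\Lambda^2\mathcal C_k(t)\to\frac14\int ds\,(\partial_y+\sqrt k\,\partial_s^2)^2\Phi\Big|_{y=0}=\frac14\int ds\,\partial_y^2\Phi(s,0). \tag{25}
$$

The other terms drop out because they are total derivatives in $s$.

Finally, $F_y$ has zero mean, so $\int ds\,[\Phi(s,y)-s_+]=g(y)/2$. The exchange of this integral with $\partial_y^2$ is justified in Appendix A. The limit in Eq. (25) is therefore $g''(0)/8$, which proves Eq. (2).

The amplitude for dimers is about $0.98$ times the corresponding ASEP value. This accounts for the near equality of the two amplitudes found in the simulations of Ref. [6].

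## V. Partial asymmetry

Now let $p>q>0$, and suppose that $\alpha$ is close to 0 or to 1. Call the minority species of the ASEP particles, and denote their density by $\beta$. In the second case we reflect the line, so that the particles always drift to the right.

Let $Q_i(t)$ be the net number of particles that pass from sites $\le0$ at time 0 to sites $>i$ at time $t$. Appendix B proves the following. For each $\varepsilon>0$ there are $\beta_0,c,C$, depending only on $p,q,\varepsilon$, such that

$$
\left|\langle\xi^{Q_i(t)}\rangle-e^{\gamma t(w-\beta)}\Big(\frac{1-w}{1-\beta}\Big)^i\right|\le Ce^{-ct},\qquad \frac w{1-w}=\frac{\xi\beta}{1-\beta}, \tag{26}
$$

whenever $\beta\le\beta_0$, $|\xi|=1$ and $|i|\le(1-\varepsilon)\gamma t$.

To use this estimate, let $\bar\eta_i$ indicate a vacancy at ASEP site $i$. Let $M_i$ be the label of the last vacancy at or to the left of $i$ at time $t$, with $M_0=0$ initially. Then $M_i=Q_i+i$ if $\beta=\alpha$, and $M_i=Q_{-i}$ if $\beta=1-\alpha$.

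We have $M_{i-1}=M_i-\bar\eta_i(t)$. By translation invariance, $M_i+\bar\eta_0(0)$ has the law of $M_{i+1}$. Taking both differences gives

$$
(\xi-2+\xi^{-1})\big\langle\bar\eta_0(0)\bar\eta_i(t)\,\xi^{M_i}\big\rangle=\big\langle\xi^{M_{i+1}}-2\xi^{M_i}+\xi^{M_{i-1}}\big\rangle. \tag{27}
$$

At $i=m-n$, the coefficient of $\xi^m$ in the average on the left is $(1-\alpha)P_{m,n}$. Insert Eq. (26), divide by $\xi-2+\xi^{-1}$, and integrate over the unit circle. On the arc $|\xi-1|\le e^{-ct/4}$, both the exact and the approximate integrands are bounded. Elsewhere, the division costs at most a factor $e^{ct/2}$.

After a change of variable from $\xi$ to $w$, and a redefinition of $c$, we find that $P_{k\ell,\ell}$ equals Eq. (13) or (14), with $t$ replaced by $\gamma t$, up to $O(e^{-ct})$. This holds for $|\ell|\le L=\lfloor\nu\gamma t\rfloor$, provided $(k-1)\nu\le1-2\varepsilon$. The integrals vanish for $\ell<0$.

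The ordering of the vacancies controls the remaining terms:

$$
\sum_{|\ell|\ge L}P_{k\ell,\ell}\le\frac{\Pr[M_{(k-1)L}\ge kL]+\Pr[M_{-(k-1)L-1}<-kL]}{1-\alpha}.
$$

Since $|Q_i|$ is at most $|i|$ plus a Poisson variable of mean $(p+q)t$, only $O(t)$ of its values need be considered. Equation (26) gives the probability of each value up to $O(e^{-ct})$.

The second event requires a negative current. The approximant in Eq. (26) contains no negative powers of $\xi$, so this event has probability $O(te^{-ct})$.

For the first event, write the coefficient of $\xi^n$ in the approximant as an integral of $\phi(\beta)/[w(1-w)\phi(w)]$, with $m=i+n$ and time $\gamma t$. Take it on a circle $|w|=r$ on which $|\xi|>1$. Each coefficient then obeys the bound that Eq. (11) provides for the smallest $n$. With Eq. (16), we obtain for $\nu\le\nu_c$ and $r$ as there

$$
\mathcal C_k(t)=\sum_jA_je^{-\gamma\lambda_jt}+O\big(te^{\gamma t[f_\nu(\beta)-f_\nu(r)]}\big)+O(te^{-ct}). \tag{28}
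$$

The sum is over the roots other than $\alpha$ enclosed by the circle. For $\beta=1-\alpha$, both $f_\nu$ and the circle refer to the transposed array.

*High density.* Fix $k,\varepsilon,\nu$ and $r$, and let $\rho\to1$. Then $f_\nu(\beta)\to-\infty$ and all $\lambda_j\to0$, while $c$ is unchanged. All $k-1$ modes therefore dominate the errors when $\rho$ is close enough to 1.

*Long $k$-mers.* Fix $\rho$, and take $\nu=(1-2\varepsilon)/k$ and $r\simeq1/(k\varepsilon)$. As $k\to\infty$,

$$
k[f_\nu(\alpha)-f_\nu(r)]\to2-2\varepsilon\varphi-(1-2\varepsilon)\ln\frac1{\varepsilon\varphi}.
$$

For small $\varepsilon$, this lies below $-\mathrm{Re}(\varphi-\omega_1)$, and the circle encloses $\zeta_1$. Since $c$ does not depend on $k$, the slowest pair of modes dominates for large $k$.

In both regimes, Eq. (21) and its counterpart for dimers thus hold for every bias, with $t$ replaced by $(p-q)t$.

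## Appendix A: Estimates at the compensating density

Let $1\le S\le\ln t$ and $\delta=1/(S\Lambda)$. For the $z$ contour, take $|1-z|=1-\alpha-3\delta$. For the $w$ contour, take $|w|=\alpha-3\delta$ together with the small circle $|w-\alpha|=\delta$.

With these contours fixed, and principal branches for the powers, Eq. (9) defines $\Phi_t=\Psi/\Lambda$ for complex $m$ and $n$. Its values at lattice points do not depend on $S$.

*Bounds on the integrand.* With $X=\Lambda|x-\alpha|$, we have on the contours

$$
\ln\frac{\phi(x)}{\phi(\alpha)}=\Theta(x)+s\,\Theta_1(x)+y\,\Theta_2(x),\qquad \Theta_1=-\alpha^2\Lambda[h(x)-h(\alpha)],
$$

where $\Theta=O(X^3)$, $\Theta_1=O(X)$ and $\Theta_2=O(X^2)$. At $s=y=0$, the right sides of Eq. (11) have magnitude at least $ct\delta$ and the signs required there. Hence

$$
|\phi(\alpha)/\phi(w)|\le Ce^{-cX^2/S},\qquad |\phi(z)/\phi(\alpha)|\le Ce^{-cX^2/S}. \tag{A1}
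$$

Also, $|\mathrm{Re}\,\Theta_1|\le C(1/S+X^2/\Lambda)$ on the contours. For real $|s_0|\le S$ and a small constant $c_0$, Eq. (A1) therefore persists on the complex polydisc $|s-s_0|,|y|\le c_0/S$, with different constants.

Now $\oint|dw|/|z-w|^2\le C/\delta$, and the $z$ integral of Eq. (A1) is $O(\sqrt S/\Lambda)$. Equation (10) gives $H_0\le CS\Lambda$ and $H\le CS^{3/2}$. Thus $\Phi_t$ is analytic on the polydisc, with

$$
|\Phi_t|\le e^{CS^{3/2}}. \tag{A2}
$$

*Right tail.* For $s_0\ge0$, take $S=1$. On the large circles, $|R(w)|\le R(\alpha-3\delta)$ and $|R(z)|\ge R(\alpha+3\delta)$. Each bound in Eq. (A1) then gains a factor $e^{-2.9s_0}$. On the small circle, the extra factor is at most $e^{1.1s_0}$.

The residue at $\alpha$ of the $N=0$ term is $\Lambda s$. The rest of that term is $O(\Lambda e^{-2.9s_0})$, and the other terms are bounded by $H_0(e^H-1)=O(\Lambda e^{-0.7s_0})$. Cauchy's estimates give the first half of (b).

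*Left tail.* The time $G(m,n)$ is at least the last-passage time of the bulk weights alone. The latter has the law of the largest eigenvalue $\lambda_{\max}$ of an $m\times n$ complex Wishart matrix [17]. For comparable $m,n$ and $0<\epsilon\le1$, Ledoux and Rider [19] proved

$$
\Pr\big[\lambda_{\max}\le(1-\epsilon)(\sqrt m+\sqrt n)^2\big]\le Ce^{-cn^2\epsilon^3}.
$$

For $|y|\le1$, we have $(\sqrt m+\sqrt n)^2=t-\Lambda s+O(\Lambda)$. Integration over the time then gives

$$
\Psi/\Lambda\le Ce^{-c|s|^3} \tag{A3}
$$

at lattice points with $|y|\le1$ and $-\ln t\le s\le1$. This proves (c).

The same tail bound and the Baik-Rains limit give $\Psi/\Lambda\to\Phi$ along lattice points approaching any real $(s,y)$ with $|y|\le1$. Together with Eq. (A2), Montel's theorem yields (a).

For $-S_1\le s_0<0$, take $S=\max(1,|s_0|)$. Every real point is within $O(1/\Lambda)$ of a lattice point. By Eqs. (A2) and (A3), at real points of the polydisc of half the size,

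$$
|\Phi_t|\le Ce^{-cS^3}+C\Lambda^{-1}e^{CS^{3/2}}.
$$

Apply the two-constants theorem in $s$ and then in $y$. On a smaller complex polydisc, it bounds $|\Phi_t|$ by this quantity to a fixed power $\theta>0$, times the bound (A2) to the power $1-\theta$. Since $e^{CS_1^{3/2}}=t^{o(1)}$, Cauchy's estimates give the second half of (b).

*Exchange of derivative and integral.* Consider the quotient $[\Phi(s,y)+\Phi(s,-y)-2\Phi(s,0)]/y^2$ for small $y$. For $s\ge0$, the right-tail estimate bounds it by $Ce^{-s/2}$. For $s<0$ and $|y|\le c/S$, the derivative bounds apply. For $|y|>c/S$, Eq. (A3) bounds it by $CS^2e^{-cS^3}$. Dominated convergence gives $\int ds\,\partial_y^2\Phi(s,0)=g''(0)/2$.

## Appendix B: Generating function of the current

Here we prove Eq. (26). Let $\mathcal G(w,\xi)$ be the average of $\xi^{Q_i(t)}$ for independent initial occupations $\eta_j$, with density $\beta$ at sites $\le0$ and $w$ at sites $>0$. The steady-state average is $\mathcal G(\beta,\xi)$.

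*An exact identity.* If $w$ and $\xi$ are related as in Eq. (26), then

$$
\mathcal G(w,\xi)=e^{\gamma t(w-\beta)}\Big(\frac{1-w}{1-\beta}\Big)^i. \tag{B1}
$$

This is the ASEP form of an identity due to Rains [20]; see also Refs. [14,21].

To verify it for $0<w<1$, note that the initial measure multiplied by $\xi^{Q_i(0)}$ is $[(1-w)/(1-\beta)]^i$ times the product measure whose density changes at the bond $(i,i+1)$. Give forward and backward jumps across that bond the weights $\xi$ and $1/\xi$. In the master equation, every bond $(j,j+1)$ then multiplies this measure by $\gamma(\eta_{j+1}-\eta_j)$.

On a segment $[-K,K]$ with reservoirs of densities $\beta$ and $w$, the ends contribute $\gamma(\eta_{-K}-\beta)$ and $\gamma(w-\eta_K)$. The total is the constant $\gamma(w-\beta)$. Letting $K\to\infty$ gives Eq. (B1).

*Complex densities.* Let $Q^{(j)}$ be the value of $Q_i(t)$ when all particles initially to the right of $j$ are removed. Use the same jump attempts for all $j$. Then $Q^{(j-1)}-Q^{(j)}$ is 0 or 1, and

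$$
\mathcal G(w,\xi)=\mathcal G(0,\xi)+\sum_{j\ge1}\big\langle\xi^{Q^{(j)}}-\xi^{Q^{(j-1)}}\big\rangle. \tag{B2}
$$

The $j$th term is a polynomial in $w$. At fixed $t$, the probability that site $j$ influences site $i$ falls faster than exponentially in $j$. The series is thus analytic for all complex $w$ and $\xi\ne0$, and Eq. (B1) extends to complex $w$.

For $|\xi|=1$ and small $\beta$, we have $|w|\le2\beta$ and $|w|+|1-w|\le1+4\beta$. The $j$th term is then at most

$$
2(1+4\beta)^j\,\Pr[Q^{(j)}\ne Q^{(j-1)}],
$$

where the probability refers to a real density at most $2\beta$ on the right. It suffices to bound this probability by $Ce^{-c(t+j)}$, with $c$ independent of $\beta$. Both $\mathcal G(w,\xi)$ and $\mathcal G(\beta,\xi)$ then lie within $Ce^{-ct}$ of $\mathcal G(0,\xi)$ for small $\beta$.

*Influence of a downstream particle.* Let $\tau=q/p$. Gärtner's transformation [22] states that $Z_i=\langle\tau^{Q_i(t)}\rangle$ obeys

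$$
\dot Z_i=pZ_{i-1}+qZ_{i+1}-(p+q)Z_i .
$$

The initial data for $Q^{(j)}$ and $Q^{(j-1)}$ differ only at sites $\ge j$. Let $X_t$ be a free walk with rates $p$ and $q$. For $i\le(1-\varepsilon)\gamma t$, the Chernoff bound gives

$$
\big\langle\tau^{Q^{(j)}}-\tau^{Q^{(j-1)}}\big\rangle\le\Big(1+\frac{2\beta}\tau\Big)^j\Pr[X_t\le i-j]\le\Big(1+\frac{2\beta}\tau\Big)^je^{-c_1(t+j)}.
$$

The quantity averaged is nonnegative. When the two currents differ, it is at least $(\tau^{-1}-1)\tau^{Q^{(0)}}$. Choose $\delta>0$ with $\delta\ln(1/\tau)\le c_1/2$, and take $\beta\le c_1\tau/8$. Then

$$
\Pr[Q^{(j)}\ne Q^{(j-1)}]\le Ce^{-c_1(t+j)/4}+\Pr[Q^{(0)}>\delta(t+j)].
$$

In the last event, the particle numbered $\lfloor\delta(t+j)\rfloor+1$, counting leftward from the origin, ends to the right of $-\gamma t$. This can happen in two ways.

First, the particle may start within a distance $4p(t+j)$ of the origin. For small $\beta$, the binomial Chernoff bound shows that this has probability at most $Ce^{-\delta(t+j)/2}$.

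Otherwise, it must make at least $3p(t+j)$ forward jumps. Their number is dominated by a Poisson variable of mean $pt$, so this has probability at most $e^{-p(t+j)}$. This completes the proof of Eq. (26).
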